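\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\U}{\mathcal{U}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dfn}[1]{\emph{\textbf{#1}}}

\title{Peeling Potatoes with Half-Planes\\ for a Simpler Approximation of Convex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum convex cover problem, a polygon $P$ with $n$ vertices, possibly with holes, must be written as a union of as few convex polygons as possible. Filtser, Maimon and Yomtovyan (2026) showed that an $O(\log n)$-approximation can be computed in $O(n^8)$ time.

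We give a short, self-contained proof of their theorem, which also lowers the running time to $O(n^7)$. To discretize the problem, we surround a convex piece by half-planes and turn each one in a random direction until its boundary contains two vertices of $P$. A fixed point of the piece can be cut off by at most two of them, so it survives with probability at least $1/4$. To perform a greedy step, we give the outside of $P$ a large negative weight and find a heaviest closed path in a single line arrangement. The algorithm is deterministic and needs no visibility polygons.
\end{abstract}

\section{Introduction}

The \emph{Minimum Convex Cover} (MCC) problem asks for a smallest family of convex polygons whose union is a given polygon $P$. The pieces may overlap, and $P$ may have holes. The problem is NP-hard~\cite{OS83}, also without holes~\cite{CR94}, and Abrahamsen~\cite{Abr21} proved it $\exists\mathbb{R}$-complete. Without holes, a $6$-approximation is known, due to Browne, Kasthurirangan, Mitchell and Polishchuk~\cite{BKMP23}.

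For polygons with holes, Eidenbenz and Widmayer~\cite{EW03} obtained an $O(\log n)$-approximation in $O(n^{29}\log n)$ time. They showed that confining the corners of the pieces to a finite set costs a factor of at most three, and then ran the greedy set cover algorithm. Kleist and Scherzer~\cite{KS26} recently adapted this scheme to covers by triangles.

Filtser, Maimon and Yomtovyan~\cite{FMY26} reduced the running time for MCC to $O(n^8)$. Their proof has two main parts. The first modifies the factor-three argument of~\cite{EW03} so that the sides of the pieces lie on lines through two vertices. It expands a piece, replaces its boundary chains according to three cases, and splits the resulting non-convex polygon by parity. The second part implements a greedy step. For each vertex it refines the visibility polygon into $O(n^6)$ cells with fractional weights, accumulates these weights over two families of triangles, and finds a heaviest path in a directed acyclic graph (DAG). Reflex vertices are handled separately.

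The greedy step is called \emph{rotten potato peeling} in~\cite{FMY26}, after the problem of finding a largest convex polygon inside a polygon~\cite{CY86}. A closely related problem, in which the answer must be a union of triangles of a given mesh, was solved in quadratic time by Aronov, van Kreveld, L\"offler and Silveira~\cite{AKLS11}.

\paragraph{Our contribution.}
We prove the main theorem of~\cite{FMY26} in the following stronger form. Here $\OPT$ is the number of pieces in a minimum convex cover.

\begin{theorem}\label{thm:main}
Given a polygon $P$ with $n$ vertices, possibly with holes, one can compute a convex cover of $P$ with at most $16\,\OPT\ln n$ pieces deterministically in $O(n^7)$ time.
\end{theorem}

Both parts of the earlier proof are replaced. For the first, the greedy algorithm only needs to keep a constant fraction of each optimal piece. We can therefore round the half-planes around a piece independently, which preserves convexity and requires no description of the boundary. For the second, negative weights enforce containment in $P$, and sorting by direction enforces convexity. This removes the visibility polygons, the refined cells, the triangles, the geometric proof of acyclicity and the special treatment of reflex vertices. We do not consider the area version of rotten potato peeling from~\cite{FMY26}, which is not used for MCC.

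Several ingredients are borrowed. The greedy scheme and the idea of expanding a piece and then rotating its sides come from~\cite{EW03}. Using only lines through two vertices, searching a DAG of directed subsegments, and falling back on a triangulation come from~\cite{FMY26}. Pushing half-planes until each has a point of its own is a device of Bell~\cite{Bell77}. Moving face weights to edges along a dual spanning tree is a technique of Park and Phillips~\cite{PP93}, and optimizing over convex polygons in angular order is classical (see, e.g., \cite{EORW92}). To our knowledge, the independent rounding and its analysis in Section~\ref{sec:round} are new.

\section{Outline of the algorithm}\label{sec:outline}

The words \emph{vertex} and \emph{edge} always refer to $P$; convex polygons have \emph{corners} and \emph{sides}. General position is not assumed, and arithmetic operations have unit cost. We use three textbook algorithms. An arrangement of $N$ lines can be built in $O(N^2)$ time~\cite{BCKO08}. The polygon $P$ can be triangulated with $O(n)$ triangles in $O(n\log n)$ time~\cite{BCKO08}. Heaviest paths from a given node of a DAG with arbitrary weights can be found in linear time.

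\paragraph{The arrangement.}
Let $L$ be the set of lines through two vertices, so $|L|<n^2/2$. A line that contains an edge is an \dfn{edge line}. A \dfn{face} is a bounded open cell of the arrangement of $L$. There are at most $\binom{|L|}{2}<n^4/8$ faces, and each lies either inside or outside $P$. Let $\U$ be the set of faces inside $P$. Their closures cover $P$.

\paragraph{Restricted polygons.}
A \dfn{restricted polygon} is a convex polygon with nonempty interior whose sides lie on lines of $L$. In contrast to~\cite{FMY26}, it need not lie in $P$. It is the closure of a union of faces. We call it \dfn{anchored} if its boundary contains a vertex, or if all its sides lie on edge lines. Given weights $w$ on the faces, we write $w(R)$ for the total weight of the faces in $R$.

The next two sections establish the following facts.
\begin{itemize}[itemsep=2pt]
\item Given a nonempty set of faces that all meet the interior of one convex polygon in $P$, some anchored restricted polygon in $P$ contains at least a quarter of them (Theorem~\ref{thm:round}).
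\item If some anchored restricted polygon has positive weight, then in $O(n^6)$ time we can find a restricted polygon at least as heavy as every anchored one (Theorem~\ref{thm:peel}).
\end{itemize}

\paragraph{Greedy set cover.}
The algorithm works in rounds until all faces of $\U$ are covered. In each round it sets
\[
w(f)=\begin{cases}
1 & \text{if $f\in\U$ is still uncovered,}\\
0 & \text{if $f\in\U$ is already covered,}\\
-|\U| & \text{if $f$ is outside $P$,}
\end{cases}
\]
and adds to the cover the polygon $R$ given by Theorem~\ref{thm:peel}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $u>0$ faces of $\U$ are uncovered at the start of a round. Faces are open, so each of them meets the interior of some piece of an optimal cover. Hence the interior of one piece meets at least $u/\OPT$ of them. By the two facts above,
\[
w(R)\ge \frac{u}{4\,\OPT}>0.
\]
A polygon of positive weight contains no face outside $P$. Thus $R\subseteq P$, and $R$ covers $w(R)$ new faces. After $t$ rounds, fewer than $(n^4/8)\,e^{-t/(4\,\OPT)}$ faces of $\U$ remain uncovered. This is less than $1$ for $t=\lfloor 16\,\OPT\ln n\rfloor$, so at most $16\,\OPT\ln n$ rounds are needed.

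To bound the time, compute a triangulation of $P$ with $\tau=O(n)$ triangles. If the cover is incomplete after $\tau$ rounds, then $\tau<16\,\OPT\ln n$, and we output the triangulation instead. Building the arrangement and locating each face inside or outside $P$ takes $O(n^5)$ time. A round takes $O(n^6)$ time, including a test of one point of each face against the $O(n^2)$ sides of $R$. The total is $O(n^7)$.
\end{proof}

\section{Rounding to a restricted polygon}\label{sec:round}

This section shows that little is lost by using only anchored restricted polygons.

\begin{theorem}\label{thm:round}
Let $Q$ be the interior of a convex polygon contained in $P$, and let $X$ be a nonempty set of faces, each of which meets $Q$. Then some anchored restricted polygon contained in $P$ contains at least $|X|/4$ faces of $X$.
\end{theorem}

All half-planes in this section are open. Note that $Q$ is disjoint from the boundary $\partial P$. For every edge line that misses $Q$, take the half-plane that it bounds and that contains $Q$. Let $F\supseteq Q$ be the intersection of these half-planes (the whole plane if there are none). We add further half-planes to exclude the vertices that lie in $F$.

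\paragraph{Pushing.}
For each vertex, choose a half-plane that contains $Q$ but not that vertex. Then process these half-planes one at a time. When processing $H$, consider the vertices that lie in $F$ and in all the other current half-planes. If there are none, discard $H$. Otherwise, translate $H$ outward until its boundary first passes through one of them, and call that vertex the \dfn{pivot} of $H$.

At no time does a vertex lie in $F$ and in all the current half-planes. Moreover, half-planes only grow or disappear, so a pivot stays inside all the other half-planes. We end with half-planes $H_1,\dots,H_m\supseteq Q$, where $m\ge0$, and pivots $p_1,\dots,p_m$ such that
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item\label{p:empty} no vertex lies in $F\cap H_1\cap\dots\cap H_m$;
\item\label{p:pivot} $p_i\in F\cap\partial H_i$, and $p_i\in H_j$ for all $j\ne i$.
\end{enumerate}

\paragraph{Turning.}
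Rotate $H_i$ about $p_i$ until its boundary first contains a second vertex. Call the result $H_i^+$ for counterclockwise rotation and $H_i^-$ for clockwise rotation. (Both equal $H_i$ if $\partial H_i$ already contains a second vertex.) Both are bounded by lines of $L$. No vertex crosses the rotating line. Also, the two angles of rotation sum to less than $\pi$, because the vertices are not all collinear. Therefore
\begin{enumerate}[resume*]
\item\label{p:sides} a vertex outside $H_i$ is outside both $H_i^+$ and $H_i^-$, and a vertex in $H_i$ is in both of their closures;
\item\label{p:union} $H_i\subseteq H_i^+\cup H_i^-$.
\end{enumerate}
Choose each $H_i'\in\{H_i^+,H_i^-\}$ by an independent fair coin, and put
\[
K=F\cap H_1'\cap\dots\cap H_m'.
\]

\begin{claim}\label{clm:inside}
For every outcome of the coins, $K$ is disjoint from $\partial P$.
\end{claim}
\begin{proof}
Let $e$ be an edge that meets $F$. By the definition of $F$, the line of $e$ contains a point $q\in Q$, and $q\notin e$. Name the endpoints of $e$ so that $q,a,b$ appear on the line in this order. Since $F$ is convex and contains both $q$ and a point of $e$, it contains $a$. By~\ref{p:empty}, $a\notin H_i$ for some $i$. Since $q\in H_i$, also $b\notin H_i$. By~\ref{p:sides}, both $a$ and $b$ are outside $H_i'$, and hence so is all of $e$.
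\end{proof}

\begin{claim}\label{clm:survive}
If $x\in Q$ lies on no line of $L$, then $\Pr[x\in K]\ge1/4$.
\end{claim}
\begin{proof}
Say that an index $i$ \emph{threatens} $x$ if $x$ is outside $H_i^+$ or outside $H_i^-$. By~\ref{p:union}, even a threatening index has $x\in H_i'$ with probability $1/2$. So it suffices to show that at most two indices threaten $x$.

Suppose that three do, say $1$, $2$ and $3$. By~\ref{p:pivot}, none of $p_1,p_2,p_3$ lies on the segment between the other two, so they are not collinear. Write
\[
x=\lambda_1p_1+\lambda_2p_2+\lambda_3p_3,\qquad \lambda_1+\lambda_2+\lambda_3=1.
\]
Let $g$ be an affine function such that $\{g>0\}$ is the one of $H_1^+,H_1^-$ that excludes $x$. Then $g(x)<0$ and $g(p_1)=0$, while $g(p_2),g(p_3)\ge0$ by~\ref{p:pivot} and~\ref{p:sides}. Hence $\lambda_2<0$ or $\lambda_3<0$.

By symmetry, every pair of coefficients includes a negative one. So two coefficients are negative, say $\lambda_2$ and $\lambda_3$. Write $H_1=\{h>0\}$ with $h$ affine. By~\ref{p:pivot},
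\[
h(x)=\lambda_2h(p_2)+\lambda_3h(p_3)<0,
\]
which contradicts $x\in Q\subseteq H_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Pick a point of $Q$ in each face of $X$. By Claim~\ref{clm:survive}, for some outcome of the coins $K$ contains at least $|X|/4$ of these points. It also contains their faces, since it is an intersection of half-planes bounded by lines of $L$. The set $K$ is convex, meets $P$, and avoids $\partial P$ by Claim~\ref{clm:inside}. Thus its closure $R$ is a restricted polygon contained in $P$.

If $m=0$, all sides of $R$ lie on edge lines. Otherwise, by~\ref{p:pivot} and~\ref{p:sides}, the vertex $p_1$ lies in $F$, on $\partial H_1'$, and in the closure of every $H_j'$, so it lies on $\partial R$. In either case $R$ is anchored.
\end{proof}

\section{Peeling the arrangement for greedy set cover}\label{sec:peel}

It remains to implement one round. The polygon $P$ now matters only through its vertices and edge lines.

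\begin{problem}\label{prb:peel}
Given real weights $w$ on the faces such that some anchored restricted polygon has positive weight, find a restricted polygon at least as heavy as every anchored one.
\end{problem}

\subsection{Constructing the DAGs}

A \dfn{subsegment} joins two consecutive crossing points on a line of $L$. Each subsegment gives two \dfn{directed subsegments}, so there are $O(n^4)$ of these. We first move the weights from the faces to the directed subsegments.

\begin{lemma}\label{lem:weights}
In $O(n^4)$ time one can assign weights $c$ to the directed subsegments so that reversing a subsegment negates its weight, and the counterclockwise boundary of every restricted polygon $R$ has total weight $w(R)$.
\end{lemma}
\begin{proof}
List the faces in reverse breadth-first order from the unbounded cells. Then each face $f$ shares a subsegment $s_f$ with a later face or with an unbounded cell. Start with $c=0$. For each face $f$ in turn, give the two directions of $s_f$ opposite weights that make the counterclockwise sum around $f$ equal to $w(f)$. This disturbs no earlier sum, since $s_f$ borders no earlier face. When the sums around the faces of $R$ are added, the subsegments interior to $R$ cancel.
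\end{proof}

An \dfn{anchor} is a directed subsegment that starts at a vertex, or that lies on one edge line and starts on another. There are $O(n)$ anchors per vertex and $O(1)$ per pair of edge lines, hence $O(n^2)$ in all. The counterclockwise boundary of every anchored restricted polygon contains an anchor.

Sort all directed subsegments cyclically by direction, counterclockwise. Among those with the same direction $d$, sort by the inner product of $d$ with the starting point, and break remaining ties arbitrarily. For an anchor $s$, cut this cyclic order so that $s$ comes first, and define a graph $G_s$ as follows. Its nodes are the directed subsegments, weighted by $c$. There is an arc from $t$ to $t'$ if $t'$ starts where $t$ ends and $t'$ comes later in the order.

The graph $G_s$ is acyclic by definition. Each subsegment accounts for $O(1)$ arcs along its own line, and each pair of lines accounts for $O(1)$ further arcs. So $G_s$ has size $O(n^4)$.

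\subsection{The heaviest closed path}

A path in $G_s$ is \dfn{closed} if its first node is $s$ and its last node ends at the starting point of $s$.

\begin{lemma}\label{lem:paths}
If the counterclockwise boundary of a restricted polygon contains the anchor $s$, then this boundary is a closed path in $G_s$. Conversely, every closed path of nonzero weight in $G_s$ is the counterclockwise boundary of a restricted polygon.
\end{lemma}
\begin{proof}
Along the boundary of a convex polygon, the direction makes one counterclockwise turn, and the subsegments of each side are met in the order of our tie-breaking rule. This proves the first statement.

For the converse, view a closed path as a closed walk in the plane. Take any step $t$, with direction angle $\varphi$, and follow the walk once around, starting with $t$. The direction angles are nondecreasing within $[\varphi,\varphi+2\pi]$. So the signed distance from the line of $t$, taken positive on the left, does not decrease up to angle $\varphi+\pi$ and does not increase afterwards. It starts and ends at zero, so it is never negative. Thus the whole walk lies weakly to the left of each of its steps.

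If the walk lies on one line, it uses each subsegment equally often in both directions, and its weight is zero. Otherwise, every step runs counterclockwise along the boundary of the convex hull of the walk. No directed subsegment is repeated, so the walk traces this boundary exactly once.
\end{proof}

We sort once and compute $c$, in $O(n^4\log n)$ time. For each of the $O(n^2)$ anchors $s$, we then build $G_s$ and find a heaviest closed path, if there is one, in $O(n^4)$ time. By Lemmas~\ref{lem:weights} and~\ref{lem:paths}, the heaviest of these paths is at least as heavy as every anchored restricted polygon. In particular its weight is positive, so it bounds a restricted polygon of the same weight. This proves the second fact used in Section~\ref{sec:outline}.

\begin{theorem}\label{thm:peel}
Problem~\ref{prb:peel} can be solved in $O(n^6)$ time.
\end{theorem}

\section{Conclusion}

The $O(\log n)$-approximation for convex cover follows from two elementary facts. When the half-planes around a convex piece are rounded, only two of them can cut off a given point. And the weight of a convex polygon in a line arrangement is the weight of a closed path sorted by direction. The running time $O(n^7)$ is the product of $O(n)$ rounds, $O(n^2)$ anchors and an arrangement of size $O(n^4)$. It would be interesting to know whether a much smaller set of lines suffices, and whether polygons with holes admit a constant-factor approximation.

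\end{document}
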